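# A short proof of the Ilie–Spronk theorem on completely bounded homomorphisms of Fourier algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilie and Spronk showed that, for an amenable locally compact group $G$, every completely bounded homomorphism $A(G)\to B(H)$ is induced by a continuous piecewise affine map. Their proof rests on Host's idempotent theorem and on the combinatorics of the coset ring. Daws found a gap in its topological part and closed it with further combinatorics and measure theory. We give a short proof of the full theorem from textbook facts. It assumes no idempotent theorem and no structure theory of the coset ring.

## 1. Introduction

Let $G$ and $H$ be locally compact groups. Write $A(G)$ for the Fourier algebra of $G$ and $B(H)$ for the Fourier–Stieltjes algebra of $H$. As in [IS], a map $\Phi:A(G)\to B(H)$ is *completely bounded*, *completely contractive* or *completely positive* if its adjoint $\Phi^*:W^*(H)\to VN(G)$ is.

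A map $\beta$ from a coset in $H$ to $G$ is *affine* if $\beta(rs^{-1}t)=\beta(r)\beta(s)^{-1}\beta(t)$. Equivalently, its graph is a coset in $H\times G$. The *open coset ring* of $H$ is the ring of sets generated by the cosets of open subgroups. Its members are open and closed.

**Theorem** ([IS, Theorem 3.7], [Da]). *Let $G$ be amenable and let $\Phi:A(G)\to B(H)$ be a completely bounded homomorphism. There are a set $Y\subseteq H$ and a continuous map $\alpha:Y\to G$ such that, for all $u\in A(G)$,*
$$
\Phi u(h)=\begin{cases}u(\alpha(h)),&h\in Y,\\ 0,&h\notin Y,\end{cases}
$$
*and the following hold.*

1. *$Y$ is a finite disjoint union of sets in the open coset ring of $H$. On each of these sets, $\alpha$ is the restriction of a continuous affine map defined on an open coset.*
2. *If $\Phi\neq0$ is completely contractive, then $Y$ is an open coset and $\alpha$ is affine.*
3. *If $\Phi\ne0$ is completely positive, then $Y$ is an open subgroup and $\alpha$ is a homomorphism.*

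The zero homomorphism corresponds to $Y=\varnothing$.

### Previous proofs

Cohen [Co] proved the theorem for abelian groups. Host [Ho] proved it when $G$ has an abelian subgroup of finite index, and Ilie [Il] when $G$ is discrete and amenable. Parts 2 and 3 are now known without amenability, by Pham [Ph], and Stokke [St] gives short proofs of them. The difficult assertion is part 1.

The simplest complete proof of part 1 that I know combines [IS], [Ho] and [Da]. It studies the graph $\Gamma$ of $\alpha$ in four stages.

- **(A)** The indicator $1_\Gamma$ lies in the Fourier–Stieltjes algebra of the discrete group $H\times G$. In [IS] this uses the operator projective tensor product and the quasi-central approximate identities of Losert–Rindler and Stokke.
- **(B)** By Host's idempotent theorem, $\Gamma$ lies in the coset ring of $H\times G$.
- **(C)** By a normal form for the coset ring and B. H. Neumann's covering lemma, $\alpha$ is piecewise affine in the algebraic sense.
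- **(D)** The pieces can be chosen open, and the affine maps continuous.

Daws [Da] showed that the argument for (D) in [IS, Lemma 1.3(ii)] has a gap, as does its abelian model in Rudin's book. Following Cohen, he proves that a set in the coset ring can be built from cosets of subgroups that are themselves built from two-sided translates of the set. This takes a long combinatorial induction. He then uses a measure-theoretic argument in the $\sigma$-finite case, and deduces the general case from that.

Recent work of Beke, Goh, Hatami, Jaffe and Naylor, and of Carenini (see [BGHJN]), gives a new and quantitative proof of the idempotent theorem. This concerns stage (B) only.

### What is new

The theorem is known, and the contribution here is the proof. We construct the required subgroups directly, as stabilisers of vectors in one weakly closed orbit in a Hilbert space.

- One minimal-norm argument replaces (B) and (C). It is applied to *tuples* of vectors, so that every subgroup it produces is already a graph (Lemma 3 and the first paragraph of the proof of Lemma 4).
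- Rounding a single matrix coefficient shows that these subgroups are built from translates of $\Gamma$. This is equation (6), and it replaces Daws's combinatorial theorem.
- The topology is handled by discarding finitely many nowhere dense sets. No measurability argument or reduction to a $\sigma$-finite case is needed.

Stage (A) is reduced to testing an operator on one explicit vector.

Several ideas are borrowed. Passing to the graph is due to Cohen, and obtaining its indicator from the diagonal of $G\times G$ follows [Ho, Il, IS]. The vector in Lemma 1 comes from the fundamental unitary of $G$, a familiar tool in operator amenability (compare [Ru]). Subtracting a weak limit of translates of least norm is the method of Itô and Amemiya [IA], and the Hilbert space setting for idempotents is Host's. The aim of building the subgroups from translates of $\Gamma$ comes from Cohen and Daws.

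### Standard facts used

Write $\lambda$ for the left regular representation of $G$ and $\varpi$ for the universal representation of $H$. Beyond elementary topology, Haar measure and Hilbert space theory, we use only the following.

**(F1)** The algebra $A(G)\subseteq C_0(G)$ separates the points of $G$ and vanishes identically at none of them. Its characters are the point evaluations. Under the dualities $A(G)^*=VN(G)$ and $B(H)^*=W^*(H)$, evaluation at $g$ is $\lambda(g)$ and evaluation at $h$ is $\varpi(h)$ [Ey].

**(F2)** (Reiter's condition.) If $G$ is amenable, $F\subseteq G$ is finite and $\varepsilon>0$, there is $\varphi\in C_c(G)$ with $\|\varphi\|_2=1$ and $|\langle\lambda(s)\varphi,\varphi\rangle-1|<\varepsilon$ for all $s\in F$ [Pat, Chapter 4].

**(F3)** Every bounded functional $\omega$ on a unital C\*-algebra has the form $\langle\sigma(\cdot)\xi,\eta\rangle$, where $\sigma$ is a unital $*$-representation, $\|\eta\|=1$ and $\|\xi\|=\|\omega\|$. This is polar decomposition followed by the GNS construction [Ta, Chapter III].

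**(F4)** If $\Psi$ is completely bounded and the $b_i$ are operators on a Hilbert space, then, in the spatial tensor norms,
$$\Big\|\sum\Psi(a_i)\otimes b_i\Big\|\le\|\Psi\|_{cb}\Big\|\sum a_i\otimes b_i\Big\|.$$
This follows from the definition by compressing the $b_i$ to finite-dimensional subspaces. If $\Psi$ is completely positive, then $\|\Psi\|_{cb}=\|\Psi(1)\|$ [Pau, Chapter 3].

## 2. The indicator of the graph is a matrix coefficient

Let $G_\infty=G\cup\{\infty\}$ be the one-point compactification of $G$, with $\infty$ isolated if $G$ is compact. Put $\lambda(\infty)=0$, and $u(\infty)=0$ for $u\in A(G)$.

For $h\in H$, the functional $u\mapsto\Phi u(h)$ is a character or zero. By (F1) there is a map $\alpha:H\to G_\infty$ with
$$\Phi u=u\circ\alpha,\qquad \Phi^*(\varpi(h))=\lambda(\alpha(h)).$$
The functions in $A(G)$ separate the points of the compact space $G_\infty$, so they induce its topology. Each $u\circ\alpha$ is continuous, and therefore $\alpha$ is continuous. In particular $Y=\alpha^{-1}(G)$ is open.

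Let $\Lambda=H\times G$, regarded as a group without topology, and let
$$\Gamma=\{(h,\alpha(h)):h\in Y\}\subseteq\Lambda .$$

**Lemma 1.** *There are a unitary representation of $\Lambda$ on a Hilbert space $K$, written $v\mapsto xv$, and vectors $\xi,\eta\in K$ such that $\Lambda\eta$ spans a dense subspace of $K$ and*
$$
1_\Gamma(x)=\langle x\xi,\eta\rangle\quad(x\in\Lambda),\qquad\|\eta\|=1,\qquad\|\xi\|\le\|\Phi\|_{cb}.\tag{1}
$$

*Proof.* We first show that, for finitely many $s_i,t_i\in G$ and $c_i\in\mathbb C$,
$$
\Big|\sum_{i:\,s_i=t_i}c_i\Big|\le\Big\|\sum_i c_i\,\lambda(s_i)\otimes\lambda(t_i)\Big\|.\tag{2}
$$
Take $\varphi$ as in (F2) for $F=\{s_i\}$, and take $\psi\in C_c(G)$ with $\|\psi\|_2=1$. By left invariance of Haar measure, $k(r,r')=\varphi(r)\psi(r^{-1}r')$ is a unit vector in $L^2(G\times G)$, and
$$
\langle(\lambda(s)\otimes\lambda(t))k,k\rangle=\int_G\varphi(s^{-1}r)\,\overline{\varphi(r)}\,\langle\lambda(r^{-1}ts^{-1}r)\psi,\psi\rangle\,dr .
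$$
If $s=t$, this equals $\langle\lambda(s)\varphi,\varphi\rangle$. If $s\ne t$, the compact set $\{r^{-1}ts^{-1}r:r\in\operatorname{supp}\varphi\}$ does not contain $e$. The integral therefore vanishes once $\psi$ is supported close enough to $e$. Choose $\psi$ so that this happens for all pairs $s_i\ne t_i$. Then (2) holds up to an error $\varepsilon\sum|c_i|$, and $\varepsilon$ is arbitrary.

By (2) and (F4), for finitely many $(h_i,g_i)\in\Lambda$,
$$
\Big|\sum c_i1_\Gamma(h_i,g_i)\Big|\le\Big\|\sum c_i\,\lambda(\alpha(h_i))\otimes\lambda(g_i)\Big\|\le\|\Phi\|_{cb}\Big\|\sum c_i\,\varpi(h_i)\otimes\lambda(g_i)\Big\|.
$$
So $\varpi(h)\otimes\lambda(g)\mapsto1_\Gamma(h,g)$ extends to a functional of norm at most $\|\Phi\|_{cb}$ on the closed linear span of these unitaries. This span is a unital C\*-algebra, and (F3) gives (1). Finally, replace $K$ by the closed span of $\Lambda\eta$, and $\xi$ by its orthogonal projection onto this invariant subspace. ∎

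Amenability is not used again.

## 3. An observation about graphs

Say that a set $E$ is *built from* sets $Q_1,\dots,Q_n$ if $E\subseteq\bigcup Q_i$ and membership of a point in $E$ depends only on which of the $Q_i$ contain it.

Let $Q_1,\dots,Q_n\subseteq\Lambda$ be the graphs of maps $\beta_i:C_i\to G$, where $C_i\subseteq H$. Put
$$C_{ij}=\{h\in C_i\cap C_j:\beta_i(h)=\beta_j(h)\},$$
so that $C_{ii}=C_i$. These sets partition $H$ into finitely many *cells*: two points lie in the same cell if they belong to exactly the same sets $C_{ij}$.

**Lemma 2.** *Suppose that the graph of $\beta:D\to G$, where $D\subseteq H$, is built from $Q_1,\dots,Q_n$. If a cell $W$ meets $D$, then there is a $j$ such that $W\subseteq D\cap C_j$ and $\beta=\beta_j$ on $W$.*

*Proof.* Take $h_0\in W\cap D$, and take $j$ with $(h_0,\beta(h_0))\in Q_j$. Then $h_0\in C_{jj}$, so $W\subseteq C_j$. For $h\in W$, the point $(h,\beta_j(h))$ lies in $Q_i$ exactly when $h\in C_{ij}$. This condition is the same for all $h\in W$. Since $(h_0,\beta_j(h_0))$ lies in the graph of $\beta$, so does $(h,\beta_j(h))$ for every $h\in W$. ∎

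## 4. The graph is built from cosets of stabilisers

Let $X$ be the weak closure of the orbit $\Lambda\xi$, and let $L$ be the additive subgroup of $K$ generated by $X$. Both are $\Lambda$-invariant, and $X$ is bounded. For $v\in K$ put
$$f_v(x)=\langle xv,\eta\rangle,\qquad S_v=\{x\in\Lambda:xv=v\}.$$
By (1), $f_v$ takes values in $\{0,1\}$ for $v\in X$. It is therefore integer-valued for $v\in L$. If $v\neq0$ then $f_v\ne0$, because $\Lambda\eta$ spans a dense subspace. Since $|f_v|\le\|v\|$, it follows that
$$
\|v\|\ge1\qquad\text{for every }v\in L\setminus\{0\}.\tag{3}
$$

**Lemma 3.** *$\Gamma$ is built from finitely many cosets $xS_\zeta$, with $x\in\Lambda$ and $\zeta\in X\setminus\{0\}$.*

*Proof.* Call a function on $\Lambda$ *elementary* if it is a finite linear combination of indicators of sets, each of which is the intersection of a nonempty finite family of such cosets. It suffices to show that $f_\xi=1_\Gamma$ is elementary.

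We claim that for every nonzero $v\in L$ there is $w\in L$ such that $f_w$ is elementary and
$$
\|v-w\|^2\le\|v\|^2-\tfrac12.\tag{4}
$$
Starting from $v=\xi$ and repeatedly replacing $v$ by $v-w$, we then reach $0$ in finitely many steps. So the claim proves the lemma.

*Choice of $w$.* Write $v=\sum_{j=1}^m\epsilon_j\zeta_j$ with $\zeta_j\in X$ and $\epsilon_j=\pm1$. Let $\Lambda$ act diagonally on the Hilbert space $K^m$, and define the equivariant bounded operator
$$T:K^m\to K,\qquad T(z_1,\dots,z_m)=\sum_j\epsilon_jz_j .$$
Let $Z\subseteq X^m$ be the weak closure of the orbit of $(\zeta_1,\dots,\zeta_m)$. By (3), distinct points of $Z$ are at distance at least $1$.

The set $Z'=\{z\in Z:Tz\ne0\}$ is nonempty and invariant. Choose $z\in Z'$ of nearly minimal norm, so that
$$
\|z\|^2<\|z'\|^2+1\qquad\text{for all }z'\in Z'.\tag{5}
$$
Put $w=Tz$. This is a nonzero element of $L$, and it lies in the weak closure of $\Lambda v$. Hence $\operatorname{Re}\langle yv,w\rangle\ge\|w\|^2-\frac14$ for some $y\in\Lambda$. Replacing $z$ by $y^{-1}z$, we may assume $y=e$. Then
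$$\|v-w\|^2\le\|v\|^2-\|w\|^2+\tfrac12,$$
and (4) follows from (3).

*The function $f_w$ is elementary.* We show that the set $\{xz:x\in\Lambda,\ f_w(x)\ne0\}$ is finite. If not, then, being bounded, it contains a sequence of distinct points $x_nz$ converging weakly to some $z'\in Z$. Since $f_w$ is integer-valued,
$$|\langle Tz',\eta\rangle|=\lim|f_w(x_n)|\ge1 .$$
Thus $z'\in Z'$. By weak convergence and (5),
$$\|x_nz-z'\|^2\longrightarrow\|z\|^2-\|z'\|^2<1 .$$
So $x_nz=z'$ for all large $n$, a contradiction.

The value $f_w(x)=\langle T(xz),\eta\rangle$ depends only on $xz$. Hence $f_w$ is a finite linear combination of indicators of sets
$$\{x:xz=x_0z\}=\bigcap_{j:\,z_j\ne0}x_0S_{z_j}.$$
Each $z_j$ lies in $X$, and at least one is nonzero. So $f_w$ is elementary. ∎

## 5. The stabilisers

**Lemma 4.** *Let $\zeta\in X\setminus\{0\}$. Then $S_\zeta$ is the graph of a homomorphism $\theta:D\to G$, where $D$ is a subgroup of $H$. Either $D$ is nowhere dense, or $D$ is open and $\theta$ is continuous.*

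*Proof.* *$S_\zeta$ is a graph.* Suppose $s=(e,g)\in S_\zeta$. Choose $y\in\Lambda$ with $f_\zeta(y)=1$. Then also $f_\zeta(ys)=1$. Approximating $\zeta$ weakly by a vector $x\xi$ and using (1), we find $x\in\Lambda$ with $yx\in\Gamma$ and $ysx\in\Gamma$. These two points of the graph $\Gamma$ have the same $H$-coordinate, so they are equal, and $g=e$. Thus the subgroup $S_\zeta$ projects injectively to $H$. It is therefore the graph of a homomorphism $\theta:D\to G$.

*$S_\zeta$ is built from translates of $\Gamma$.* Closed subspaces are weakly closed, so $\zeta$ lies in the norm-closed span of $\Lambda\xi$. It also lies in the closed span of $\Lambda\eta$, which is $K$. Choose $a\in\operatorname{span}\Lambda\xi$ and $b\in\operatorname{span}\Lambda\eta$ so close to $\zeta$ that
$$|\langle xa,b\rangle-\langle x\zeta,\zeta\rangle|<\tfrac14\qquad\text{for all }x\in\Lambda .$$
The number $\operatorname{Re}\langle x\zeta,\zeta\rangle=\|\zeta\|^2-\frac12\|x\zeta-\zeta\|^2$ equals $\|\zeta\|^2$ for $x\in S_\zeta$. By (3), it is at most $\|\zeta\|^2-\frac12$ for all other $x$. Therefore
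$$
S_\zeta=\big\{x\in\Lambda:\operatorname{Re}\langle xa,b\rangle>\|\zeta\|^2-\tfrac14\big\}.\tag{6}
$$
By (1), $\langle xy\xi,y'\eta\rangle=1_{y'\Gamma y^{-1}}(x)$. So $x\mapsto\langle xa,b\rangle$ is a linear combination of the indicators of finitely many two-sided translates $Q_1,\dots,Q_n$ of $\Gamma$. The threshold in (6) is positive, by (3). Hence $S_\zeta$ is built from $Q_1,\dots,Q_n$.

*The dichotomy.* Like $\Gamma$, each $Q_i$ is the graph of a continuous map $\beta_i$ on an open subset of $H$. Each set $C_{ij}$ of Section 3 is therefore the intersection of an open set and a closed set, so its boundary is nowhere dense.

If $D$ is not nowhere dense, it contains a point $h_0$ lying on none of these finitely many boundaries. The cell of $h_0$ is then a neighbourhood of $h_0$. By Lemma 2, this neighbourhood lies in $D$, and $\theta$ agrees on it with some $\beta_j$. So the subgroup $D$ is open. The homomorphism $\theta$ is continuous at $h_0$, and hence everywhere. ∎

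## 6. Proof of the theorem

**Part 1.** By Lemmas 3 and 4, $\Gamma$ is built from the graphs of finitely many affine maps $\beta_i:C_i\to G$. For each $i$, either the coset $C_i$ is nowhere dense, or $C_i$ is open and $\beta_i$ is continuous.

Each of the associated sets $C_{ij}$ is either nowhere dense or an open coset. This is clear if $C_i$ or $C_j$ is nowhere dense. Otherwise $C_i$ and $C_j$ are open, hence closed, and $\beta_i,\beta_j$ are continuous, so $C_{ij}$ is closed. It is also empty or a coset, being the projection to $H$ of an intersection of two cosets. A closed coset is open if it has an interior point, and is nowhere dense if it does not.

Let $N$ be the union of the nowhere dense sets $C_{ij}$. It is nowhere dense. The remaining $C_{ij}$ are open cosets. Sorting the points of $H$ by membership in them partitions $H$ into finitely many nonempty sets $P$ in the open coset ring. For each such $P$, the set $P\setminus N$ is dense in $P$ and is a single cell. Lemma 2 leaves two possibilities.

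- We have $\alpha=\infty$ on $P\setminus N$. Since $\alpha:H\to G_\infty$ is continuous, $\alpha=\infty$ on $P$.
- For some $j$ we have $P\setminus N\subseteq C_j$ and $\alpha=\beta_j$ on $P\setminus N$. Then $C_j=C_{jj}$ is not contained in $N$, so it is one of the open cosets defining the partition. Thus $P\subseteq C_j$ and $\beta_j$ is continuous. By continuity, $\alpha=\beta_j$ on $P$.

So $Y$ is the disjoint union of the sets $P$ of the second kind. This proves part 1.

**Part 2.** If $\|\Phi\|_{cb}\le1$, then $\|\xi\|\le1=\|\eta\|$ in (1). As in [IS], the equality case of the Cauchy–Schwarz inequality gives $\Gamma=\{x:x\xi=\eta\}$. Since $\Phi\ne0$, this set is nonempty, so it is a coset of $S_\xi$. Hence the open set $Y$ is a coset and $\alpha$ is affine.

**Part 3.** If $\Phi\ne0$ is completely positive, then (F4) gives
$$0\neq\|\Phi\|_{cb}=\|\Phi^*(1)\|=\|\lambda(\alpha(e))\|.$$
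So $\alpha(e)\in G$ and $\|\Phi\|_{cb}=1$. The unitary $\lambda(\alpha(e))=\Phi^*(1)$ is positive, so $\alpha(e)=e$. By part 2, $\Gamma$ is a coset containing the identity, that is, a subgroup. Hence $Y$ is an open subgroup and $\alpha$ is a homomorphism. ∎

## 7. Remarks

**Host's and Daws's theorems.** Lemma 3 and the derivation of (6) do not use the fact that $\Gamma$ is a graph. They apply to any subset $E$ of a discrete group whose indicator is a matrix coefficient of a unitary representation. They show that $E$ is built from finitely many cosets of subgroups, each of which is built from two-sided translates of $E$. This contains Host's theorem for discrete groups. Since the indicator of any set in the coset ring is a matrix coefficient, it also contains the combinatorial theorem of [Da, Section 3].

**Why tuples are used.** For the idempotent theorem alone, one could minimise the norm over the nonzero vectors in the weak closure of $\Lambda v$. After the first subtraction, however, $f_v$ need not be the indicator of a graph, and the first paragraph of the proof of Lemma 4 no longer applies. Carrying the summands $\zeta_1,\dots,\zeta_m$ along keeps every coordinate in $X$. This is what removes the need for stage (C).
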